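\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\sh}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\shp}[1]{\langle\!\langle #1 \rangle\!\rangle'}
\newcommand{\csh}[1]{\langle\!\langle #1 \rangle\!\rangle^{\mathrm{co}}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cotr}{cotr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\title{A short proof of the interplay between bicategorical traces and cotraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scalars can be pulled out of the trace of a matrix. Building on work of Lipman, Barhite generalized this fact to a relation between traces and cotraces in a closed bicategory with two shadows, a coshadow, and a pairing. We give a short proof of his theorem, in its full generality and directly from the definitions. Once the cotrace is factored suitably, the theorem splits into three commutative squares: one instance of the pairing axiom, one naturality square, and one square obtained by transposing the hypothesis.
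\end{abstract}

\maketitle

\section{Introduction}

One of the first things we learn about the trace is that it is linear. Over a noncommutative ring this statement takes more care, because scalars must be central while traces are defined only modulo commutators. Let $F$ be a finitely generated projective right module over a ring $S$, and let $R = \Hom_S(F,F)$. The trace is a map $\HH_0(R) \to \HH_0(S)$ on Hochschild homology. Letting central scalars act on $F$ gives a map $\HH^0(S) \to \HH^0(R)$ in the other direction, called the cotrace, and linearity becomes the formula
\begin{equation}\label{eq:linear}
	\tr(\cotr(s) \cdot f) = s \cdot \tr(f).
\end{equation}
A version with coefficients and in higher degrees is central to Lipman's treatment of residues \cite[Proposition~4.5.4]{Lipman}.

Each ingredient of (\ref{eq:linear}) has a bicategorical counterpart. Ponto's shadows \cite{Ponto, PS} play the role of Hochschild homology and support traces. Barhite's coshadows \cite{Barhite} play the role of Hochschild cohomology and support cotraces, which Ponto and Wheeler have since applied to characters of 2-representations \cite{PW}. The product in (\ref{eq:linear}) becomes a pairing $\rho$ from a coshadow and a shadow to a second shadow. The main theorem of \cite{Barhite} is the following; its hypotheses are spelled out in Theorem~\ref{thm:interplay}.

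\begin{thm}[Barhite]\label{thm:intro}
For right dualizable 1-cells $F$ and $G$ and compatible 2-cells $\xi, \gamma, \zeta, \delta$,
\[
	\tr_{F \odot G}(\zeta) \circ \rho \circ (\cotr_F(\gamma) \otimes 1)
	= \tr_G(\delta) \circ \rho \circ (1 \otimes \tr_F(\xi)).
\]
\end{thm}

The only earlier proof we know is the one in \cite[Section~6]{Barhite}. It is a commutative diagram filling a page, found with the help of an informal string calculus. Our purpose is to replace it with a diagram of three squares, each checked in a few lines.

The argument rests on a choice of where to cut the cotrace. By definition, the cotrace of $\gamma : F \triangleright M \to N \triangleleft F$ applies $\gamma$ first and the cyclicity isomorphism afterward. In the opposite order, it factors through the coshadow of
\[
	K = (F \triangleright M) \triangleleft F^*.
\]
The first factor does not depend on $\gamma$, and the pairing axiom says what happens to it. The second factor is induced by a 2-cell $K \to N$, so it passes through $\rho$ by naturality and meets $\zeta$, where the hypothesis applies. Beyond naturality and the fact that traces are well defined, we use the pairing axiom once, the shadow hexagon once, and one triangle identity. The coherence axioms of the coshadow are never needed.

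The theorem and the definitions of coshadow, cotrace, and pairing are Barhite's. The facts about traces in Lemma~\ref{lem:trace} are forms of \cite[Propositions~7.1 and 7.5]{PS}, and the map $\tau$ appearing there is the trace used by Campbell and Ponto to show that shadows are Morita invariant \cite[Proposition~4.8]{CP}. We prove these facts in the form we need, and we use no result of \cite{Barhite}. Our contribution is the decomposition of the theorem through $K$.

Section~\ref{sec:trace} recalls traces, and Section~\ref{sec:cotrace} recalls cotraces and gives the factorization. We prove Theorem~\ref{thm:intro} in Section~\ref{sec:interplay} and then follow the proof through Lipman's example.

\section{Traces and transposes}
\label{sec:trace}

We work in a bicategory $\mathscr{B}$ with unit 1-cells $U_R$, composing 1-cells in diagrammatic order and abbreviating $A \odot B$ to $AB$. A 1-cell also stands for its identity 2-cell, so $AfB$ means $1_A \odot f \odot 1_B$. The symbol $\circ$ denotes composition of 2-cells in the usual order, and it binds more loosely than juxtaposition. We suppress the associators and unitors of $\odot$; this is justified by the coherence theorem \cite{MP} and the naturality of all the structure maps below.

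\begin{defn}[{\cite[Definition~16.4.1]{MS}}]
A 1-cell $F \in \mathscr{B}(R,S)$ is \textbf{right dualizable} if there are $F^* \in \mathscr{B}(S,R)$, $\eta : U_R \to FF^*$, and $\varepsilon : F^*F \to U_S$ satisfying the triangle identities $F\varepsilon \circ \eta F = 1_F$ and $\varepsilon F^* \circ F^*\eta = 1_{F^*}$.
\end{defn}

If $G \in \mathscr{B}(S,T)$ is also right dualizable, with structure maps $\eta_G$ and $\varepsilon_G$, then $FG$ has right dual $G^*F^*$, with structure maps $F\eta_G F^* \circ \eta$ and $\varepsilon_G \circ G^*\varepsilon G$ \cite[Theorem~16.5.1]{MS}.

The \textbf{transpose} of a 2-cell $f : A \to FB$ is
\[
	f^\flat = \varepsilon B \circ F^* f : F^*A \to B.
\]
For any $k : F^*A \to B$, the second triangle identity gives
\begin{equation}\label{eq:triangle}
	(Fk \circ \eta A)^\flat = k \circ \varepsilon F^*A \circ F^*\eta A = k.
\end{equation}

\begin{defn}[\cite{Ponto, PS}]
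A \textbf{shadow} with target $\mathbf{T}$ consists of functors $\sh{-} : \mathscr{B}(R,R) \to \mathbf{T}$ and natural isomorphisms $\theta_{A,B} : \sh{AB} \to \sh{BA}$ which are identities when $A$ or $B$ is a unit and which satisfy the hexagon axiom
\begin{equation}\label{eq:hexagon}
	\theta_{A,BC} = \theta_{CA,B} \circ \theta_{AB,C}.
\end{equation}
When $F$ is right dualizable, the \textbf{trace} $\tr_F(f)$ of $f : AF \to FB$ is
\[
	\sh{A} \xrightarrow{\sh{A\eta}} \sh{AFF^*} \xrightarrow{\sh{fF^*}} \sh{FBF^*} \xrightarrow{\theta} \sh{F^*FB} \xrightarrow{\sh{\varepsilon B}} \sh{B}.
\]
\end{defn}

All traces with respect to $F$ can be expressed through the single family of maps
\[
	\tau_A = \tau^F_A = \theta_{AF,F^*} \circ \sh{A\eta} : \sh{A} \to \sh{F^*AF}.
\]

\begin{lem}\label{lem:trace}
Let $F$ and $G$ be composable right dualizable 1-cells. For 2-cells $f : AF \to FB$, $k : A' \to A$, and $h : AFG \to FGZ$, we have
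\begin{enumerate}
	\item[(i)] $\tr_F(f) = \sh{f^\flat} \circ \tau_A$;
	\item[(ii)] $\tr_F(f \circ kF) = \tr_F(f) \circ \sh{k}$;
	\item[(iii)] $\tr_{FG}(h) = \tr_G(h^\flat) \circ \tau_A$, where $h^\flat : (F^*AF)G \to GZ$ is the transpose with respect to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the naturality equation $\theta \circ \sh{fF^*} = \sh{F^*f} \circ \theta$, and (ii) follows from $kFF^* \circ A'\eta = A\eta \circ k$. For (iii), the hexagon (\ref{eq:hexagon}) and naturality of $\theta$ give
\begin{align*}
	\tau^{FG}_A
	&= \theta_{F^*AFG,G^*} \circ \theta_{AFGG^*,F^*} \circ \sh{AF\eta_G F^*} \circ \sh{A\eta} \\
	&= \theta_{F^*AFG,G^*} \circ \sh{F^*AF\eta_G} \circ \theta_{AF,F^*} \circ \sh{A\eta}
	= \tau^G_{F^*AF} \circ \tau^F_A.
\end{align*}
The transpose of $h$ with respect to $FG$ is $\varepsilon_G Z \circ G^*h^\flat$, which is the transpose of $h^\flat$ with respect to $G$. Now apply (i) to $FG$ and to $G$.
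\end{proof}

\begin{rmk}\label{rmk:duals}
As is well known, the trace does not depend on the dual. Given a second dual $(\tilde F, \tilde\eta, \tilde\varepsilon)$, the 2-cell $w = \varepsilon\tilde F \circ F^*\tilde\eta : F^* \to \tilde F$ satisfies $Fw \circ \eta = \tilde\eta$ and $\tilde\varepsilon \circ wF = \varepsilon$ by the triangle identities, so naturality of $\theta$ identifies the two traces. We may therefore compute $\tr_F$ with whichever dual is chosen for the cotrace below, and $\tr_{FG}$ with $G^*F^*$.
\end{rmk}

\section{Cotraces in closed bicategories}
\label{sec:cotrace}

From now on $\mathscr{B}$ is \textbf{closed} \cite[Definition~16.3.1]{MS}: for each 1-cell $X$, the functors $- \odot X$ and $X \odot -$ have right adjoints $X \triangleright -$ and $- \triangleleft X$. Their counits are the evaluations
\[
	\ev : (X \triangleright W)X \to W \qquad\text{and}\qquad \ev : X(W \triangleleft X) \to W.
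\]
A 2-cell into a hom-object is specified by its evaluation. For $f : W \to W'$ and $k : X' \to X$, the standard maps between hom-objects are specified as follows:
\begin{align*}
	f_* &: X \triangleright W \to X \triangleright W', & \ev \circ f_*X &= f \circ \ev, \\
	f_* &: W \triangleleft X \to W' \triangleleft X, & \ev \circ Xf_* &= f \circ \ev, \\
	k^* &: X \triangleright W \to X' \triangleright W, & \ev \circ k^*X' &= \ev \circ (X \triangleright W)k, \\
	k^* &: W \triangleleft X \to W \triangleleft X', & \ev \circ X'k^* &= \ev \circ k(W \triangleleft X), \\
	t &: (XY) \triangleright W \to X \triangleright (Y \triangleright W), & \ev \circ \ev\, Y \circ tXY &= \ev, \\
	t^{-1} &: (W \triangleleft X) \triangleleft Y \to W \triangleleft (XY), & \ev \circ XYt^{-1} &= \ev \circ X\,\ev.
\end{align*}
We identify $U_S \triangleright W$ and $W \triangleleft U_R$ with $W$ by evaluation. These identifications are the maps $\overline{r}^{\,-1}$ and $\overline{l}^{\,-1}$ of \cite{Barhite}.

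\begin{defn}[{\cite[Definitions~4.1 and 4.5]{Barhite}}]
A \textbf{coshadow} with target $\mathbf{T}$ consists of functors $\csh{-} : \mathscr{B}(R,R) \to \mathbf{T}$ and natural isomorphisms
\[
	\sigma : \csh{X \triangleright W} \to \csh{W \triangleleft X}
\]
for parallel 1-cells $X$ and $W$, subject to hexagon and unit axioms that we will not use. (In \cite{Barhite}, both $\sigma$ and its inverse are written $\theta$.) When $F$ is right dualizable, the \textbf{cotrace} $\cotr_F(\gamma)$ of $\gamma : F \triangleright M \to N \triangleleft F$ is
\begin{multline*}
	\csh{M} \xrightarrow{\csh{t \circ \varepsilon^*}} \csh{F^* \triangleright (F \triangleright M)} \xrightarrow{\csh{\gamma_*}} \csh{F^* \triangleright (N \triangleleft F)} \\
	\xrightarrow{\sigma} \csh{(N \triangleleft F) \triangleleft F^*} \xrightarrow{\csh{\eta^* \circ t^{-1}}} \csh{N}.
\end{multline*}
\end{defn}

Given such a $\gamma$, put $H = F \triangleright M$ and $K = H \triangleleft F^*$, and name their evaluations
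\[
	u : HF \to M \qquad\text{and}\qquad v : F^*K \to H.
\]
Let $\alpha = t \circ \varepsilon^* : M \to F^* \triangleright H$, and let $a = \ev \circ \alpha F^* : MF^* \to H$ be its evaluation. The defining equations of $t$ and $\varepsilon^*$ say that
\begin{equation}\label{eq:alpha}
	u \circ aF = M\varepsilon.
\end{equation}

\begin{lem}\label{lem:cotrace}
We have $\cotr_F(\gamma) = \csh{\beta} \circ \kappa$, where $\kappa = \sigma \circ \csh{\alpha} : \csh{M} \to \csh{K}$ and $\beta$ is the 2-cell
\[
	K \xrightarrow{\eta K} FF^*K \xrightarrow{Fv} FH \xrightarrow{F\gamma} F(N \triangleleft F) \xrightarrow{\ev} N.
\]
\end{lem}

\begin{proof}
Naturality of $\sigma$ gives $\cotr_F(\gamma) = \csh{\eta^* \circ t^{-1} \circ \gamma_*} \circ \kappa$. By the defining equations of $\eta^*$, $t^{-1}$, and $\gamma_*$, in that order,
\begin{align*}
	\eta^* \circ t^{-1} \circ \gamma_*
	&= \ev \circ FF^*t^{-1} \circ FF^*\gamma_* \circ \eta K \\
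	&= \ev \circ F\,\ev \circ FF^*\gamma_* \circ \eta K
	= \ev \circ F\gamma \circ Fv \circ \eta K. \qedhere
\end{align*}
\end{proof}

\section{Pairings and the interplay theorem}
\label{sec:interplay}

Suppose that $\mathscr{B}$ has two shadows $\sh{-}$ and $\shp{-}$ and a coshadow $\csh{-}$, whose common target $\mathbf{T}$ is a monoidal category. We write $\theta'$, $\tau'$, and $\tr'$ for the maps belonging to the second shadow.

\begin{defn}[{\cite[Section~6]{Barhite}}]
A \textbf{pairing} is a natural transformation $\rho : \csh{A} \otimes \shp{B} \to \sh{AB}$ such that, for all $X, W \in \mathscr{B}(S,R)$ and $Y \in \mathscr{B}(R,S)$,
\begin{equation}\label{eq:pairing}
	\sh{\ev\, Y} \circ \rho \circ (\sigma^{-1} \otimes \theta'_{Y,X})
	= \sh{\ev\, Y} \circ \theta_{(W \triangleleft X)Y,X} \circ \rho
\end{equation}
as maps $\csh{W \triangleleft X} \otimes \shp{YX} \to \sh{WY}$. The evaluation on the left is that of $X \triangleright W$, and the one on the right is that of $W \triangleleft X$.
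\end{defn}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{thm}[{\cite[Section~6]{Barhite}}]\label{thm:interplay}
Let $\rho$ be a pairing, and let $F \in \mathscr{B}(R,S)$ and $G \in \mathscr{B}(S,T)$ be right dualizable. Given 1-cells $N, Q \in \mathscr{B}(R,R)$, $M, P \in \mathscr{B}(S,S)$, and $Z \in \mathscr{B}(T,T)$, suppose that the 2-cells
\begin{align*}
	\xi &: QF \to FP, & \gamma &: F \triangleright M \to N \triangleleft F, \\
	\zeta &: NQFG \to FGZ, & \delta &: MPG \to GZ
\end{align*}
make the following diagram commute:
\begin{equation}\label{eq:hypothesis}
\begin{tikzcd}[column sep=3.6em]
	F(F \triangleright M)QFG \arrow[r, "F\gamma QFG"] \arrow[d, "F(F \triangleright M)\xi G"']
	& F(N \triangleleft F)QFG \arrow[r, "\ev\, QFG"]
	& NQFG \arrow[d, "\zeta"]
	\\
	F(F \triangleright M)FPG \arrow[r, "F\,\ev\, PG"']
	& FMPG \arrow[r, "F\delta"']
	& FGZ
\end{tikzcd}
\end{equation}
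Then, as maps $\csh{M} \otimes \shp{Q} \to \sh{Z}$,
\[
	\tr_{FG}(\zeta) \circ \rho \circ (\cotr_F(\gamma) \otimes 1)
	= \tr_G(\delta) \circ \rho \circ (1 \otimes \tr'_F(\xi)).
\]
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{sec:cotrace} and put
\[
	e = uP \circ H\xi : HQF \to MP, \qquad
	\lambda = \sh{e \circ vQF} \circ \tau_{KQ} : \sh{KQ} \to \sh{MP}.
\]
By Lemma~\ref{lem:cotrace}, the theorem asserts that the outside of the following diagram commutes:
\[\begin{tikzcd}[column sep=4em]
	\csh{M} \otimes \shp{Q} \arrow[r, "\kappa \otimes 1"] \arrow[dd, "1 \otimes \tr'_F(\xi)"']
	& \csh{K} \otimes \shp{Q} \arrow[r, "\csh{\beta} \otimes 1"] \arrow[d, "\rho"']
	& \csh{N} \otimes \shp{Q} \arrow[d, "\rho"]
	\\
	& \sh{KQ} \arrow[r, "\sh{\beta Q}"] \arrow[d, "\lambda"']
	& \sh{NQ} \arrow[d, "\tr_{FG}(\zeta)"]
	\\
	\csh{M} \otimes \shp{P} \arrow[r, "\rho"']
	& \sh{MP} \arrow[r, "\tr_G(\delta)"']
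	& \sh{Z}
\end{tikzcd}\]
The upper right square commutes by naturality of $\rho$.

\emph{The left square.} Take $X = F^*$, $W = H$, and $Y = QF$ in (\ref{eq:pairing}), and precompose with $\kappa \otimes \shp{Q\eta}$. Since $\sigma^{-1} \circ \kappa = \csh{\alpha}$ and $\theta' \circ \shp{Q\eta} = \tau'_Q$, naturality of $\rho$ turns the result into
\begin{equation}\label{eq:key}
	\sh{aQF} \circ \rho \circ (1 \otimes \tau'_Q)
	= \sh{vQF} \circ \tau_{KQ} \circ \rho \circ (\kappa \otimes 1).
\end{equation}
Now compose with $\sh{e}$. The right side becomes $\lambda \circ \rho \circ (\kappa \otimes 1)$. By (\ref{eq:alpha}),
\[
	e \circ aQF = uP \circ aFP \circ MF^*\xi = M\varepsilon P \circ MF^*\xi = M\xi^\flat,
\]
so the left side becomes $\rho \circ (1 \otimes (\shp{\xi^\flat} \circ \tau'_Q))$. This is $\rho \circ (1 \otimes \tr'_F(\xi))$ by Lemma~\ref{lem:trace}(i).

\emph{The lower right square.} The hypothesis (\ref{eq:hypothesis}) reads $\zeta \circ (\ev \circ F\gamma)QFG = F(\delta \circ eG)$. Precomposing with $(Fv \circ \eta K)QFG$ gives
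\[
	\zeta \circ \beta QFG = F\bigl(\delta \circ (e \circ vQF)G\bigr) \circ \eta KQFG.
\]
By (\ref{eq:triangle}), the transpose of this 2-cell is $\delta \circ (e \circ vQF)G$. Parts (ii), (iii), and again (ii) of Lemma~\ref{lem:trace} therefore give
\begin{align*}
	\tr_{FG}(\zeta) \circ \sh{\beta Q}
	&= \tr_{FG}(\zeta \circ \beta QFG) \\
	&= \tr_G\bigl(\delta \circ (e \circ vQF)G\bigr) \circ \tau_{KQ}
	= \tr_G(\delta) \circ \lambda. \qedhere
\end{align*}
\end{proof}

The proof separates the two assumptions of the theorem. The left square uses the pairing axiom and does not involve $\gamma$, $\zeta$, $\delta$, or $G$. The lower right square uses (\ref{eq:hypothesis}) and involves only the shadow $\sh{-}$. The unit axioms of the shadows, the hexagon for $\shp{-}$, and the coherence axioms of the coshadow play no part, so the theorem holds without them.

\begin{example}
In the bicategory of rings and bimodules, take $\HH^0$ as the coshadow, $\HH_0$ as both shadows, and $\rho(m \otimes [n]) = [m \otimes n]$. Let $F$ be an $(R,S)$-bimodule which is finitely generated and projective over $S$, with dual bases $x_i$ and $x_i^*$. Then $H = \Hom_S(F,M)$, and $\kappa$ sends a central element $m \in M$ to the map $F^* \to H$ given by $\phi \mapsto m\phi(-)$. Both sides of (\ref{eq:key}) send $m \otimes [q]$ to
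\[
	\sum_i \bigl[\, m x_i^*(-) \otimes q \otimes x_i \,\bigr].
\]

Lipman's situation, as described in \cite[Section~6]{Barhite}, has $Q = R = \Hom_S(F,F)$, $P = G = S$, $Z = M$, and $N = \Hom_S(F, F \otimes_S M)$. Here $\xi$ and $\delta$ are identities, $\zeta$ is evaluation, and $\gamma(h)(x) = x \otimes h(-)$. Both composites in (\ref{eq:hypothesis}) send $x \otimes h \otimes y$ to $x \otimes h(y)$. By Lemma~\ref{lem:cotrace}, the cotrace of $\gamma$ sends $m$ to $\sum_i x_i \otimes m x_i^*(-)$, which is the map $x \mapsto x \otimes m$. Theorem~\ref{thm:interplay} now says that, for $f \in R$, the trace of $x \mapsto f(x) \otimes m$ is $m \cdot \tr(f) \in \HH_0(S,M)$. Taking $M = S$ gives (\ref{eq:linear}).
\end{example}

\end{document}
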